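\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\op}{{\mathsf{op}}}
\newcommand{\sh}{{\mathsf{sh}}}
\newcommand{\str}{{\mathsf{str}}}
\newcommand{\eul}{{\mathsf{eu}}}
\newcommand{\free}{{\mathsf{Free}}}
\newcommand{\per}{{\mathsf{Perf}\,}}
\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\End}{{\mathrm{End}}}
\newcommand{\rHH}{{\mathsf{HH}}}
\newcommand{\rC}{{\mathsf{C}}}
\newcommand{\rW}{{\mathsf{W}}}
\newcommand{\rH}{{\mathrm{H}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cV}{{\mathcal{V}}}
\newcommand{\ep}{\varepsilon}

\title[A short proof of the HRR theorem for DG algebras]{\bf A short proof of the Hirzebruch-Riemann-Roch theorem for DG algebras}
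\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{From schemes to DG algebras}
The classical Hirzebruch-Riemann-Roch (HRR) theorem computes the Euler
form of two vector bundles from their characteristic classes. By
\cite{BVDB}, the perfect complexes on a proper scheme over a field $k$
are the perfect modules over a single DG algebra $A$. This algebra is
{\it proper}, meaning that its total cohomology is finite dimensional.
D.~Shklyarov \cite{Sh} proved an HRR theorem for all proper DG algebras,
smooth or not, with Hochschild homology in place of Hodge cohomology. We
give a short, self-contained proof of his theorem, including the explicit
formulas for all of its terms.

\subsection{The formal part of the theorem, and the rest}\label{idea}
One step of the proof is formal, as Shklyarov explains in
\cite[Section 1.2]{Sh}. The functor $\Hom$ takes the pair $(1_N,1_M)$ to
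the identity of $\Hom(M,N)$, and Hochschild homology is functorial. We
keep this step.

The work lies in passing from the categories $\per A$ and $\per k$ of
perfect modules to the algebra $A$ and to numbers. The proof in \cite{Sh}
uses two invariance theorems of B.~Keller \cite{K}, the K\"unneth theorem,
additivity on triangles, duality for perfect modules, and an appendix on
the opposite algebra. The explicit formulas then require a long
computation with Hochschild chains, a theorem on matrix traces, and an
$A_\infty$-morphism from \cite{FLS}.

We need none of these. We write Hochschild chains as words in a free
letter $\ep$ with $d\ep=1$, and make two substitutions for this letter.

\medskip
\noindent (1) For $\ep$ we substitute a contracting homotopy that factors
through the free module. This identifies $\rHH_\bullet(\per A)$ with
$\rHH_\bullet(A)$, and the homotopy itself is the Euler class.

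\medskip
\noindent (2) For $\ep$ we substitute a homotopy between the identity of a
complex and the projection onto its cohomology. This commutes with $d$ up
to an operator of finite rank, and the supertrace of that operator is the
integral.

\subsection{Main results}\label{results}
Let $A$ be a unital $\mathbb Z$-graded DG algebra over an arbitrary field
$k$. We will prove in Theorem \ref{morita} that the inclusion
$A\subset\per A$ induces an isomorphism on Hochschild homology. The
{\it Euler class} $\eul(M)\in\rHH_0(A)$ of a perfect module $M$ is the
preimage of the class of $1_M$. The case $A=k$ gives the {\it integral}
$$
\int:\rHH_\bullet(\per k)\simeq\rHH_\bullet(k)=k .
$$
For $V\in\per k$ we also apply $\int$ to $\rHH_\bullet(\End_k(V))$,
through the inclusion $\End_k(V)\subset\per k$.

Let $L(a)v=av$ and $R(c)v=(-1)^{|c||v|}vc$ be the multiplication operators
on $A$. The shuffle product, followed by the homomorphism
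$a\otimes c\mapsto L(a)R(c)$, defines
$$
\wedge:\rHH_\bullet(A)\otimes\rHH_\bullet(A^\op)\to\rHH_\bullet(\End_k(A)).
$$
Reversal of chains defines
${}^\vee:\rHH_\bullet(A)\simeq\rHH_\bullet(A^\op)$; see (\ref{vee}).

The next three statements are Theorems 1--3 of \cite{Sh}. The third is the
HRR theorem, and the first two make it explicit.

\medskip
\begin{quote}
{\bf Theorem 1.} \emph{If $M$ is a homotopy direct summand of a twisted
module $(\bigoplus_{j=1}^nA[r_j],d_\free+\alpha)$, with homotopy
idempotent $\pi$, then
$$
\eul(M)=\sum_{l=0}^{n-1}(-1)^l\,\str(\pi[\underbrace{\alpha|\ldots|\alpha}_l]),
$$
where $\str$ is the matrix supertrace {\rm(\ref{matrix})}.}
\end{quote}

\medskip
\begin{quote}
{\bf Theorem 2.} \emph{If $A$ is proper, the pairing between
$\rHH_\bullet(A)$ and $\rHH_\bullet(A^\op)$ induced by the functor
$\otimes_A$ is $\langle a,c\rangle=\int a\wedge c$. The integral is given
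by the Feigin-Losev-Shoikhet formula {\rm(\ref{fls})}.}
\end{quote}

\medskip
\begin{quote}
{\bf Theorem 3.} \emph{If $A$ is proper and $M,N$ are perfect, then
$$
\sum_n(-1)^n\dim\rH^n\Hom_A(M,N)=\int\eul(N)\wedge\eul(M)^\vee
\quad\text{in }k.
$$}
\end{quote}
\medskip

Theorem 3 is proved in Section \ref{hrr}. Section \ref{kernels} gives the
more general formula for bimodules \cite[Theorem 3.4]{Sh}, from which
Shklyarov derives it. In Section \ref{formulas} we read the explicit
formulas off the two substitutions. The only fact about Hochschild homology
that our proofs borrow is that the classical shuffle map is an associative
morphism of complexes; this map already enters the definition of $\wedge$.
We do not revisit the applications in \cite[Sections 5 and 6]{Sh}, such as
the non-degeneracy of the pairing for smooth algebras.

\subsection{Other proofs, and sources of the method}
For algebras that are smooth as well as proper, there are proofs and
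generalizations based on duality, due to A.~Polishchuk and A.~Vaintrob
\cite[Theorem 1.3.1]{PV}, F.~Petit \cite{P}, and J.~Campbell and K.~Ponto
\cite{CP}. D.-C.~Cisinski and G.~Tabuada \cite{CT} derive the abstract
formula from the theory of noncommutative motives. These treatments work
with derived categories of bimodules or with motives, and their concern is
the formal side of the theorem. On the explicit side, N.~Sheridan
\cite[Proposition 5.22]{She} gives a formula for the pairing of an
$A_\infty$-category with finite dimensional morphism spaces.

Our tools have the following origins. Adjoining $\ep$ is V.~Drinfeld's DG
quotient \cite{D}. The description of the bar complex by words in $\ep$ is
also his (see \cite{Gi}), and a version for cyclic homology is noted in
\cite{GS}. The series in Lemma \ref{contract} is that of the homological
perturbation lemma \cite{Br}. Theorem \ref{morita} is Keller's \cite{K}.
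The closest predecessor of our proof of it is the deformation retraction
for twisted complexes of E.~Gorsky, M.~Hogancamp and P.~Wedrich
\cite[Corollary 5.21]{GHW}. Formula (\ref{fls}) comes from \cite{FLS}, and
obtaining a cocycle as the trace of an error term is an idea familiar from
A.~Connes' work \cite{Co}. What we add is the reduction of all the
non-formal steps to the two substitutions of Section \ref{idea}.

\section{Hochschild homology and contracting homotopies}

\subsection{Twisted and perfect modules}\label{perf}
Differentials have degree $1$, modules are right modules, and commutators,
tensor products and opposite categories obey the Koszul sign rule. All DG
categories are taken to be small with respect to a suitable universe.

A {\it twisted module} is a DG module
$N=(\bigoplus_{j=1}^nA[r_j],d_\free+\alpha)$. Here $A[r]=k[r]\otimes A$,
$d_\free$ is the differential of the direct sum, and $\alpha$ is a strictly
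upper triangular endomorphism of degree $1$ with
$d_\free(\alpha)+\alpha^2=0$. A module $M$ is a {\it homotopy direct
summand} of $N$, with homotopy idempotent $\pi$, if there are closed
morphisms $f:N\to M$ and $g:M\to N$ of degree $0$ with
\begin{equation}\label{summand}
fg=1_M-dt,\qquad gf=\pi+dt'
\end{equation}
for some $t,t'$ of degree $-1$. Such modules $M$ are called {\it perfect}.
They form the DG category $\per A$, and we identify $A$ with its full
subcategory on the free module of rank one.

A complex of vector spaces is homotopy equivalent to its cohomology. Hence
$\per k$ consists of the complexes $V$ with finite dimensional total
cohomology; we write $\chi(V)$ for the Euler characteristic. If $A$ is
proper, then $\Hom_A(M,N)$ and $N\otimes_AM'$ lie in $\per k$ for all
$M,N\in\per A$ and $M'\in\per A^\op$. Indeed, for twisted modules these
complexes have finite filtrations with shifts of $A$ as quotients, and a
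homotopy direct summand gives a direct summand in cohomology.

\subsection{Hochschild chains as words}\label{words}
The Hochschild complex $\rC_\bullet(\cC)$ of a DG category $\cC$ is spanned
by the tensors $a_0[a_1|\ldots|a_n]$ of cyclically composable morphisms. Put
$|sa|=|a|-1$ and $\eta_j=|a_0|+|sa_1|+\ldots+|sa_j|$. The tensor has degree
$\eta_n$, and the differential $b$ sends it to
\begin{align*}
&da_0[a_1|\ldots|a_n]-\sum_{j=1}^n(-1)^{\eta_{j-1}}a_0[\ldots|da_j|\ldots]\\
&+(-1)^{\eta_0}a_0a_1[a_2|\ldots|a_n]
+\sum_{j=1}^{n-1}(-1)^{\eta_j}a_0[\ldots|a_ja_{j+1}|\ldots]\\
&-(-1)^{\eta_{n-1}(|a_n|+1)}a_na_0[a_1|\ldots|a_{n-1}].
\end{align*}
For $n=0$ only $da_0$ is present. The cohomology of this complex is
$\rHH_\bullet(\cC)$. These are the conventions of \cite{Sh}.

Let $\cS\subset\cC$ be a full subcategory. Form the DG category $\cC/\cS$
by freely adjoining to $\cC$, for each $X\in\cS$, an endomorphism
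$\ep=\ep_X$ of degree $-1$ with $d\ep_X=1_X$. Its morphisms are sums of
composable words $f_0\ep f_1\ep\cdots\ep f_m$, with $m\geq0$ and $f_j$ in
$\cC$, subject only to multilinearity. Let $\rW(\cC,\cS)$ be the quotient of
$\bigoplus_{X\in\cC}\End_{\cC/\cS}(X)$ by the subcomplex spanned by
\begin{equation}\label{rel}
\text{the endomorphisms in $\cC$}\quad\text{and}\quad
[f,w]=fw-(-1)^{|f||w|}wf,
\end{equation}
where $f:X\to Y$ is in $\cC$ and $w:Y\to X$ is in $\cC/\cS$. We write
$\equiv$ for equality in this quotient. Thus a letter from $\cC$ may be
moved from one end of a word to the other, while $\ep$ may not.

\begin{lemma}\label{dict}
The map
$a_0[a_1|\ldots|a_n]\mapsto a_0\ep a_1\ep\cdots a_n\ep$
is a linear isomorphism $\rC_\bullet(\cS)\to\rW(\cC,\cS)$ of degree $-1$
that takes $b$ to $d$.
\end{lemma}

The inverse kills the words without $\ep$ and sends
$f_0\ep\cdots\ep f_m$ to $\pm f_mf_0[f_1|\ldots|f_{m-1}]$, with the Koszul
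sign for moving $f_m$ to the front. It vanishes on (\ref{rel}). Now apply
the Leibniz rule to $a_0\ep\cdots a_n\ep$. Differentiating the letters
$a_j$ gives the first line of the formula for $b$, and differentiating the
inner letters $\ep$ gives the second. The last $\ep$ contributes
$(-1)^{\eta_n}a_0\ep\cdots\ep a_n$. This vanishes if $n=0$. Otherwise, moving
$a_n$ to the front gives the third line, since
$\eta_n+|a_n|(\eta_{n-1}-1)=\eta_{n-1}(|a_n|+1)-1$. \qed

\medskip
From now on we identify chains with words. We have
$(\cC/\cC)^\op=\cC^\op/\cC^\op$, and the span of (\ref{rel}) is the same
for a category and its opposite. So $\rW(\cC,\cC)=\rW(\cC^\op,\cC^\op)$,
which gives a natural isomorphism of complexes
${}^\vee:\rC_\bullet(\cC)\to\rC_\bullet(\cC^\op)$. Explicitly,
\begin{equation}\label{vee}
(a_0[a_1|\ldots|a_n])^\vee
=(-1)^{n+\sum_{1\leq i<j\leq n}|sa_i||sa_j|}\,a_0[a_n|\ldots|a_1],
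\end{equation}
as in \cite{Sh}. Indeed, $a_0$ stays in front by (\ref{rel}). Reversing the
order of the blocks $\ep a_1,\ldots,\ep a_n,\ep$ contributes
$\sum_{i<j}|sa_i||sa_j|+\sum_i|sa_i|$ to the exponent, and reversing each
block $\ep a_i$ contributes $|a_i|$.

We also need the Eilenberg-Mac Lane shuffle map
$\sh:\rC_\bullet(\cC)\otimes\rC_\bullet(\cD)\to\rC_\bullet(\cC\otimes\cD)$.
It sends $a_0[a_1|\ldots|a_l]\otimes c_0[c_1|\ldots|c_m]$ to
$\sum\pm(a_0\otimes c_0)[z_1|\ldots|z_{l+m}]$. The sum is over the shuffles
$(z_j)$ of $(a_1\otimes1,\ldots,a_l\otimes1)$ with
$(1\otimes c_1,\ldots,1\otimes c_m)$, and the sign is the Koszul sign for
permuting the symbols $a_0,sa_i,c_0,sc_j$. This map is natural and
associative. It commutes with the differentials, because the terms in which
neighbours $a_i\otimes1$ and $1\otimes c_j$ are multiplied cancel in pairs
(see \cite{EM} or \cite[Section 4.2]{L}).

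\subsection{The first substitution}\label{first}
Let $A$ be any DG algebra, and put $\cP=\per A$.

\begin{lemma}\label{contract}
Every $M\in\cP$ has an endomorphism $h_M$ in $\cP/A$, of degree $-1$, with
$dh_M=1_M$.
\end{lemma}

We start with a twisted module $N$. Let $x_j:A\to N$ and $\xi_j:N\to A$ be
the inclusion of and the projection onto the $j$-th summand, of degrees
$-r_j$ and $r_j$. They satisfy
$$
\sum_jx_j\xi_j=1_N,\qquad dx_j=\alpha x_j,\qquad
d\xi_j=-(-1)^{r_j}\xi_j\alpha .
$$
Also $d\alpha=d_\free(\alpha)+2\alpha^2=\alpha^2$. Put
$$
e=\sum_j(-1)^{r_j}x_j\ep_A\xi_j,\qquad u=1+\alpha e .
$$
The Leibniz rule gives
$$
de=1+\alpha e+e\alpha=u+e\alpha,\qquad du=\alpha^2e-\alpha\,de=-u\alpha .
$$
Since $e$ is diagonal and $\alpha$ is strictly upper triangular,
$(\alpha e)^n=0$. So $u$ is invertible, and $d(u^{-1})=\alpha u^{-1}$. The
element
\begin{equation}\label{hN}
h_N=eu^{-1}=\sum_{l=0}^{n-1}(-1)^l\,e(\alpha e)^l
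\end{equation}
therefore satisfies $dh_N=(u+e\alpha)u^{-1}-e\alpha u^{-1}=1_N$. For $M$ as
in (\ref{summand}), take $h_M=fh_Ng+t$. \qed

\begin{theorem}\label{morita}
The inclusion $\rC_\bullet(A)\to\rC_\bullet(\cP)$ is a homotopy equivalence.
For any $h_M$ as in Lemma \ref{contract}, the class $\eul(M)$ is represented
by $h_M\in\rW(\cP,A)=\rC_\bullet(A)$.
\end{theorem}

Choose $h_M$ for every $M$, with $h_A=\ep_A$. The substitution
$\ep_M\mapsto h_M$ defines a DG functor
$\sigma:\cP/\cP\to\cP/A\subset\cP/\cP$ that is the identity on $\cP/A$. It
preserves the span of (\ref{rel}), so it induces a retraction of
$\rC_\bullet(\cP)$ onto $\rC_\bullet(A)$.

Define an operator $\kappa$ of degree $-1$ on words by
$$
\kappa|_\cP=0,\qquad \kappa(\ep_M)=h_M\ep_M,\qquad
\kappa(vw)=\kappa(v)\sigma(w)+(-1)^{|v|}v\kappa(w).
$$
The operators $d\kappa+\kappa d$ and $1-\sigma$ both obey the rule
$D(vw)=D(v)\sigma(w)+vD(w)$. Both vanish on $\cP$, and both send $\ep_M$ to
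$d(h_M\ep_M)=\ep_M-h_M$. Hence they are equal. Since
$\kappa[f,w]=(-1)^{|f|}[f,\kappa w]$ for $f$ in $\cP$, the homotopy $\kappa$
descends to $\rC_\bullet(\cP)$. This proves the first assertion. For the
second, the chain $1_M$ is the word $\ep_M$, which differs from $h_M$ by the
boundary $d(h_M\ep_M)$. \qed

\section{Proof of the Hirzebruch-Riemann-Roch theorem}

\subsection{The second substitution}\label{second}
Put $\cV=\per k$. The complex $\rC_\bullet(k)$ has the basis
$\ep,\ep^2,\ldots$, with $d\ep\equiv0$, $d\ep^{2m}=0$ and
$d\ep^{2m+1}=\ep^{2m}$ for $m\geq1$. By Theorem \ref{morita},
$\rHH_\bullet(\cV)$ is therefore the line spanned by $1_k$, and $\int$ is
the functional with $\int1_k=1$.

For a homogeneous endomorphism $T$ of finite rank of a complex $V$, put
$\str\,T=\sum_n(-1)^n\mathrm{tr}(T|_{V^n})$ if $|T|=0$, and $\str\,T=0$
otherwise. The supertrace vanishes on any commutator one of whose factors
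has finite rank. In particular, it vanishes on $dT=[d_V,T]$.

For each $V\in\cV$, choose chain maps $p:V\to\rH^\bullet(V)$ and
$i:\rH^\bullet(V)\to V$, and an operator $H$ of degree $-1$ on $V$, with
\begin{equation}\label{hodge}
pi=1,\qquad ip=1_V-[d_V,H].
\end{equation}
The substitution $\ep_V\mapsto H$ defines a functor of graded categories
$\rho:\cV/\cV\to\cV$ that is the identity on $\cV$. Its failure to commute
with the differential, $\delta=\rho d-d\rho$, satisfies
\begin{equation}\label{delta}
\delta|_\cV=0,\qquad\delta(\ep_V)=ip,\qquad
\delta(vw)=\delta(v)\rho(w)+(-1)^{|v|}\rho(v)\delta(w).
\end{equation}
Since $ip$ has finite rank, so does $\delta(w)$ for every word $w$.

\begin{proposition}\label{trace}
The functional $\phi=\str\circ\delta$ is well defined on
$\rC_\bullet(\cV)$, vanishes on boundaries, and induces $\int$. In
particular, $\int1_V=\chi(V)$.
\end{proposition}

By (\ref{delta}), $\delta[f,w]=(-1)^{|f|}[f,\delta w]$ for $f$ in $\cV$, so
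$\phi$ vanishes on (\ref{rel}). It vanishes on boundaries because
$\delta d=-d\rho d=-d\delta$. On the chain $1_V$, which is the word $\ep_V$,
its value is $\str(ip)=\str(pi)=\chi(V)$. For $V=k$ this is $1$, so $\phi$
induces $\int$. \qed

\subsection{The Euler form}\label{hrr}
What remains is the formal step from \cite[Section 1.2]{Sh}. We use the same
letter for a DG functor and for the map it induces on Hochschild homology. A
DG functor $F:\cC\otimes\cD\to\cV$ gives a pairing
$$
\langle y,z\rangle_F=\int F\,\sh(y\otimes z),\qquad
y\in\rHH_\bullet(\cC),\quad z\in\rHH_\bullet(\cD).
$$
Since $F\,\sh(1_X\otimes1_Y)=1_{F(X,Y)}$, Proposition \ref{trace} gives
\begin{equation}\label{taut}
\langle1_X,1_Y\rangle_F=\chi(F(X,Y)).
\end{equation}

Let $A$ be proper, and let $F:\cP\otimes\cP^\op\to\cV$ be given by
$F(N,M)=\Hom_A(M,N)$. On the subcategory $A\otimes A^\op$ this functor is
the homomorphism $a\otimes c\mapsto L(a)R(c)$. Hence
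$\langle a,c\rangle_F=\int a\wedge c$ for $a\in\rHH_\bullet(A)$ and
$c\in\rHH_\bullet(A^\op)$. The class $\eul(N)$ maps to $1_N$ in
$\rHH_0(\cP)$. By naturality of ${}^\vee$, the class $\eul(M)^\vee$ maps to
$1_M^\vee=1_M$ in $\rHH_0(\cP^\op)$. Therefore
$$
\int\eul(N)\wedge\eul(M)^\vee=\langle1_N,1_M\rangle_F=\chi(\Hom_A(M,N)),
$$
which is Theorem 3. \qed

\medskip
The pairing $\langle\,,\,\rangle$ of \cite{Sh} is the one attached to the
functor $\otimes_A:\cP\otimes\per A^\op\to\cV$. This functor has the same
restriction to $A\otimes A^\op$ as $F$. So
$\langle a,c\rangle=\int a\wedge c$, which is the first assertion of
Theorem 2. For this functor, (\ref{taut}) reads
$\chi(N\otimes_AM')=\langle\eul(N),\eul(M')\rangle$, which is
\cite[Theorem 3.5]{Sh}.

\subsection{Functors given by bimodules}\label{kernels}
The same argument works with a second algebra in place of $k$. Using Theorem
\ref{morita}, we identify the Hochschild homology of an algebra with that of
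its perfect modules.

\begin{theorem}\label{kernel}
Let $A$ be proper, let $B$ be any DG algebra, and let
$X\in\per(A^\op\otimes B)$. Suppose that
$\eul(X)=\sum_\nu\sh(x'_\nu\otimes x''_\nu)$ with
$x'_\nu\in\rHH_\bullet(A^\op)$ and $x''_\nu\in\rHH_\bullet(B)$. Then the
functor $T_X=-\otimes_AX$ acts on $y\in\rHH_\bullet(A)$ by
$$
T_X(y)=\sum_\nu\langle y,x'_\nu\rangle\,x''_\nu .
$$
\end{theorem}

(In \cite{Sh}, the tensor $\sum_\nu x'_\nu\otimes x''_\nu$ is defined as the
preimage of $\eul(X)$ under the K\"unneth isomorphism $\sh$, so the
hypothesis holds there by definition.)

Consider the DG functors
\begin{align*}
F&:\cP\otimes\per(A^\op\otimes B)\to\per B, & (N,Y)&\mapsto N\otimes_AY,\\
G&:\cV\otimes B\to\per B, & V&\mapsto V\otimes B.
\end{align*}
The module $V\otimes B$ is perfect, being homotopy equivalent to
$\rH^\bullet(V)\otimes B$. The values of $F$ are perfect too, since they
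arise from $F(A,A^\op\otimes B)=A\otimes B$ by shifts, cones and homotopy
direct summands. On $A\otimes A^\op\otimes B$ we have
$F(a\otimes a'\otimes c)=G(L(a)R(a')\otimes c)$. By associativity and
naturality of $\sh$,
$$
T_X(y)=F\,\sh(y\otimes1_X)
=\sum_\nu F\,\sh\bigl(y\otimes\sh(x'_\nu\otimes x''_\nu)\bigr)
=\sum_\nu G\,\sh\bigl((y\wedge x'_\nu)\otimes x''_\nu\bigr).
$$
Finally, $y\wedge x'_\nu=\langle y,x'_\nu\rangle1_k$ in $\rHH_\bullet(\cV)$,
and $G\,\sh(1_k\otimes x''_\nu)=x''_\nu$. \qed

\section{On the explicit formulas}\label{formulas}

\subsection{Expanding the Euler class}
Let $M$ and $N$ be as in (\ref{summand}). By Theorem \ref{morita},
$\eul(M)$ is represented by
$$
h_M=fh_Ng+t\equiv gfh_N=\pi h_N+(dt')h_N\equiv\pi h_N+d(t'h_N).
$$
By (\ref{hN}), it is therefore represented by
$\sum_{l=0}^{n-1}(-1)^l\pi e(\alpha e)^l$.

For an endomorphism $T$ of $N$, put $T_{ij}=\xi_iTx_j\in A$. Insert the
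definition of $e$ into $\pi e(\alpha e)^l$, and move the last letter
$\xi_{i_0}$ to the front. The word has degree $-1$, so this move has the sign
$(-1)^{r_{i_0}(-1-r_{i_0})}=1$. By Lemma \ref{dict}, the result is the chain
\begin{equation}\label{matrix}
\str(\pi[\underbrace{\alpha|\ldots|\alpha}_l]):=
\sum_{i_0,\ldots,i_l}(-1)^{r_{i_0}+\ldots+r_{i_l}}\,
\pi_{i_0i_1}[\alpha_{i_1i_2}|\ldots|\alpha_{i_li_{l+1}}],
\end{equation}
where $i_{l+1}=i_0$. This proves Theorem 1. \qed

\medskip
The chain (\ref{matrix}) is exactly the supertrace of
\cite[Section 4.1]{Sh}. There the $(i,j)$ block of $T$ is written as a matrix
unit tensored with an element $a\in A$, so that $T_{ij}=(-1)^{r_j|a|}a$. In
terms of such entries $a_0,\ldots,a_l$, the sign in (\ref{matrix}) has the
exponent $\sum_{m=0}^lr_{i_{m+1}}|sa_m|$. Since $\sum_m|sa_m|=-1$, this has
the same parity as the exponent
$r_{i_0}+\sum_{m=0}^l(r_{i_{m+1}}-r_{i_0})|sa_m|$ used there.

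\subsection{Expanding the integral}
Let $V\in\cV$, with $p,i,H$ as in (\ref{hodge}), and let $T_0,\ldots,T_n$ be
homogeneous endomorphisms of $V$. By (\ref{delta}),
$$
\delta(T_0\ep\cdots T_n\ep)=\sum_{j=0}^n(-1)^{\eta_j}\,
(T_0H\cdots HT_j\,i)\,(p\,T_{j+1}H\cdots T_nH).
$$
The supertrace of this operator is zero unless the chain
$T_0[T_1|\ldots|T_n]$ has degree $0$. In that case the two factors in
parentheses have degrees $\eta_j$ and $-\eta_j$. Exchanging them under the
supertrace cancels the sign, and we obtain
\begin{equation}\label{fls}
\phi(T_0[T_1|\ldots|T_n])=\sum_{j=0}^n
\str_{\rH^\bullet(V)}(p\,T_jHT_{j+1}H\cdots HT_{j+n}\,i),
\end{equation}
with indices taken modulo $n+1$. This is the formula of
\cite[Theorem 4.6]{Sh}: the cyclic permutations there have the signs
$(-1)^{|sT_j|(-1-|sT_j|)}=1$ on chains of degree $0$. Since $\phi$ induces
$\int$ by Proposition \ref{trace}, the proof of Theorem 2 is complete. \qed

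\end{document}
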